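\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tR}{\widetilde{\mathbb{R}}}
\newcommand{\RP}{\mathbb{RP}}

\title[Elliptic surfaces and stabilization]{Family Bauer--Furuta invariant, elliptic surfaces and stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one stabilization is not enough for bundles over the circle whose fiber is a simply connected minimal complex surface. For infinitely many $m$, the elliptic surface $E(2m)$ has a holomorphic and an antiholomorphic involution which are topologically conjugate, but whose smooth mapping classes are not conjugate even after a connected sum with $S^2\times S^2$. We also study the limits of the method. If $2\chi+3\sigma\geq -8$, the $\Pin$-equivariant Bauer--Furuta invariant cannot distinguish closed 4-manifolds after one stabilization, or bundles over the circle after two. For manifolds this bound is sharp at the level of homotopy theory: on the connected sum of four $K3$ surfaces there is a class that survives a stabilization.
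\end{abstract}

\maketitle

\section{Introduction}

The Bauer--Furuta invariant \cite{BF} records the Seiberg--Witten equations of a closed 4-manifold as a stable map between spheres. For a spin manifold this map is $\Pin$-equivariant. A connected sum with $S^2\times S^2$ then multiplies it by an Euler class which need not annihilate it. J.~Lin \cite{Lin} used this to show that the Dehn twist on $K3\#K3$ survives a stabilization, and Lin and Mukherjee \cite{LM} used it to find exotic disks in a punctured $K3$ with the same property. Lin and Mukherjee also isolated a homotopy class that might detect an exotic diffeomorphism of $S^4$. Kang, Park and Taniguchi \cite{KPT} recently realized that class by an involution. In this paper we use involutions of complex surfaces to study stabilization.

\subsection{Exotic bundles over the circle}
By Wall's theorem \cite{Wall2}, homeomorphic closed simply connected 4-manifolds become diffeomorphic after enough stabilizations, that is, connected sums with $S^2\times S^2$. It is not known whether one is always enough. One is not enough for contractible manifolds \cite{Kang}, or for spheres in manifolds with boundary \cite{HKM}. For closed simply connected manifolds, the known negative results on diffeomorphisms go back to Lin's example, which is a Dehn twist along the neck of a connected sum.

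Elliptic surfaces are the standard examples in the other direction. They dissolve after one stabilization \cite{Gompf}, and so do the manifolds obtained from them by the usual torus surgeries \cite{BS}. Moreover, after one stabilization every isometry of the intersection form is induced by a diffeomorphism \cite{Wall1}. The exotic diffeomorphisms of irreducible manifolds found by Baraglia and Konno \cite{BK} are detected by invariants of $\mathrm{spin}^c$ structures, and these methods say nothing after a stabilization. Our main theorem shows that a stabilized elliptic surface can nevertheless tell a holomorphic map from an antiholomorphic one.

If $g$ is an orientation-preserving diffeomorphism of a closed simply connected 4-manifold $X$, we isotope it to fix a disk and write $g\#\id$ for its extension to $X\#(S^2\times S^2)$. The isotopy class of $g\#\id$ is well defined; see Section~\ref{sec:def}.

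\begin{theorem}\label{thm:main}
Let $m=2^k+1$ with $k\geq0$. There is a complex surface $X$ diffeomorphic to $E(2m)$, with a free holomorphic involution $\iota$ and a free antiholomorphic involution $c$, such that:
\begin{enumerate}
\item $\iota$ and $c$ are conjugate by a homeomorphism of $X$;
\item $\iota\#\id$ and $c\#\id$ are not conjugate in $\pi_0\Diff(X\#(S^2\times S^2))$;
\item they become conjugate up to smooth isotopy after finitely many further stabilizations.
\end{enumerate}
\end{theorem}

Equivalently, the two mapping tori are topologically isomorphic bundles over the circle, and one fiberwise stabilization does not make them smoothly isomorphic. As far as we know, these are the first such bundles with closed, simply connected, irreducible fiber. They occur in infinitely many homotopy types, the smallest being $E(4)$.

Here is an outline of the proof. Before stabilizing, the two involutions are easy to distinguish, because $\iota$ preserves the canonical class and $c$ reverses it. That argument disappears after one stabilization, so we work with the spin structure instead. The non-equivariant family Bauer--Furuta invariant gives a number $\vartheta(X,g)\in\Z/2$ (Definition~\ref{def:theta}). The $\Pin$-symmetry shows that a stabilization does not lose it.

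\begin{theorem}\label{thm:stable}
Let $X,X'$ be closed simply connected spin 4-manifolds with $2\chi+3\sigma=0$ and vanishing non-equivariant Bauer--Furuta invariants. Let $g,g'$ be diffeomorphisms of $X,X'$ which preserve the orientation and the orientation of $H^+$. If an orientation-preserving diffeomorphism $X\#(S^2\times S^2)\to X'\#(S^2\times S^2)$ conjugates $g\#\id$ to $g'\#\id$ up to isotopy, then $\vartheta(X,g)=\vartheta(X',g')$.
\end{theorem}

The transfer argument behind Theorem~\ref{thm:stable} is due to Lin \cite{Lin}. The new input is the computation of $\vartheta$. On $E(2m)$ the monopole map reduces to the multiplication of two polynomials of degree $m-1$, and its solutions are the factorizations of a fixed polynomial. An antiholomorphic map exchanges the two factors. This gives
\[
\vartheta(X,\iota)=0,\qquad \vartheta(X,c)=\frac12\binom{2m-2}{m-1}\bmod 2 .
\]
The idea of computing a family invariant through an involution is taken from \cite{KPT}. The comparison of holomorphic and antiholomorphic free involutions goes back to Wang \cite{Wang}, who studied their quotients.

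\begin{remark}
Theorem~\ref{thm:main} falls short of the central open problems. It does not decide whether one stabilization is enough for a single closed simply connected manifold, or for closed surfaces in one. It concerns conjugacy classes, and it does not produce a topologically trivial diffeomorphism of $E(2m)$ that survives a stabilization.
\end{remark}

\subsection{The vanishing theorem}
Our second result explains why the same invariant cannot go further on these manifolds. We write $\BF$ for the $\Pin$-equivariant invariant and $a$ for the class of the inclusion $S^0\to S^{\tR}$. A stabilization multiplies $\BF$ by $a$.

\begin{theorem}\label{thm:vanish}
Let $X,X'$ be closed spin 4-manifolds with $b_1=0$ and with the same $\chi$ and $\sigma$. Suppose $2\chi+3\sigma\geq-8$.
\begin{enumerate}
\item We have $a\cdot\BF(X)=a\cdot\BF(X')$.
\item Let $E,E'$ be spin families over the circle with fibers $X,X'$, and let $\tau,\tau'$ be trivializations of their bundles $\mathcal H^+$. Then $a^2\cdot\BF(E,\tau)=a^2\cdot\BF(E',\tau')$.
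\end{enumerate}
\end{theorem}

The vanishing theorem of \cite{LM} treats $2\chi+3\sigma\geq4$ without stabilizing. For homologically trivial diffeomorphisms with $2\chi+3\sigma\geq-4$, part (2) is a theorem of Qiu \cite{Qiu}. Part (1) fails, as a statement of homotopy theory, at the next value of $2\chi+3\sigma$. Following \cite{LM}, we say that a class is \emph{of BF-type} if its restriction to the $S^1$-fixed points is trivial. The difference of two Bauer--Furuta invariants has this property.

\begin{theorem}\label{thm:element}
The group $\{S^{4\HH},S^{13\tR}\}^{\Pin}$ has exactly one nonzero element of BF-type. It has the form $a\cdot\omega$ with $\omega\in\{S^{4\HH},S^{12\tR}\}^{\Pin}$ of BF-type.
\end{theorem}

These are the groups containing the invariants of $\#^4K3\#(S^2\times S^2)$ and of $\#^4K3$. So if $X$ is homeomorphic to $\#^4K3$, then $\BF(X\#(S^2\times S^2))$ takes one of two values, and both are stabilizations of classes with the correct fixed point behavior. A manifold with the second value would answer Wall's question in the negative. We do not know one. Related computations of these groups appear in \cite{Schmidt}.

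\medskip
\textbf{Organization of the paper:} Section~\ref{sec:def} recalls the family invariant and defines $\vartheta$. Section~\ref{sec:inv} constructs the involutions, computes $\vartheta$, and proves Theorem~\ref{thm:main} assuming Theorem~\ref{thm:stable}. Section~\ref{sec:htpy} contains the homotopy theory. Section~\ref{sec:prop} uses it to prove Theorems~\ref{thm:stable}, \ref{thm:vanish} and~\ref{thm:element}.

\section{The Family Bauer--Furuta Invariant}\label{sec:def}

The group $\Pin=S^1\cup jS^1$ acts on $\HH$ by left multiplication and on $\tR$ through $\Pin/S^1=\{\pm1\}$. As in \cite{LM}, equivariant stable homotopy groups are taken in the universe generated by $\R$, $\tR$ and $\HH$. For a closed spin 4-manifold $X$ with $b_1=0$ we put
\[
m=-\sigma/16,\qquad n=b^+,\qquad d=4m-n-1=-\tfrac14(2\chi+3\sigma).
\]

\subsection{The invariant of a family over the circle}
The monopole map of $X$ is
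\[
\mu(\phi,b)=(D\phi+b\cdot\phi,\; d^+b-q(\phi),\; d^*b).
\]
Here $\phi$ is a positive spinor, $b$ is an imaginary 1-form, and the last entry lies in the functions of mean zero. After Sobolev completion, $\mu=l+Q$ with $l$ linear Fredholm and $Q$ quadratic and compact.

Let $E\to S^1$ be a spin family with fiber $X$, and let $\mathcal H^+$ be its bundle of self-dual harmonic forms. Finite dimensional approximation gives a fiberwise stable $\Pin$-map from the sphere bundle of $\operatorname{ind}D$ to that of $\mathcal H^+\otimes\tR$ \cite{BF,Szymik}. The quaternionic bundle $\operatorname{ind}D$ has a unique trivialization up to homotopy. A trivialization $\tau$ of $\mathcal H^+$ therefore determines a class
\[
\BF(E,\tau)\in\{S^1_+\wedge S^{m\HH},S^{n\tR}\}^{\Pin}.
\]
Under the stable splitting $S^1_+\simeq S^0\vee S^1$, its first component is $\BF(X)$. For a homologically trivial monodromy, its second component is the family invariant of \cite{LM}. We use three standard facts.

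\begin{itemize}
\item[(F1)] On $S^1$-fixed points, $\BF(E,\tau)$ is the constant family of inclusions $S^0\to S^{n\tR}$.
\item[(F2)] The class can be computed on any ball containing $\mu^{-1}(0)$ in its interior. It is unchanged by equivariant homotopies, through compact perturbations of $l$, which have no zero on the boundary of the ball \cite{Bauer2,Refined}.
\item[(F3)] Suppose $E$ contains a product family of disks on which the spin structure is the product one. Form the fiberwise connected sum with the product spin family $S^1\times(S^2\times S^2)$. Its invariant, for the trivialization $\tau\oplus1$, is $a\cdot\BF(E,\tau)$.
\end{itemize}
Fact (F3) is the family form of Bauer's connected sum theorem \cite{Bauer2}; see \cite{KM} and \cite[Proposition 2.26]{Lin}. It is proved by homotopies on the neck, before any trivialization is chosen, so the action of the monodromy on cohomology plays no role.

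Now let $X$ be simply connected and spin, and let $g$ be an orientation-preserving diffeomorphism. There are two ways, up to isotopy, to make $g$ fix a disk, and they differ by the Dehn twist $\delta$ around the disk. They make the two spin lifts of $g$, respectively, the identity over the disk. Rotating one factor of $S^2\times S^2$ gives an isotopy from $\delta$ to the identity on the punctured $S^2\times S^2$. Hence $g\#\id$ is well defined up to isotopy. This isotopy is fixed on the $X$ side. So both spin structures on the mapping torus of $g\#\id$ arise as in (F3), from the two spin structures on the mapping torus of $g$.

\subsection{The invariant $\vartheta$}
Suppose $d=0$ and that $g$ preserves the orientation of $H^+$. Forget the group action and choose any stable trivialization of the real index bundle of the mapping torus. We get an element of
\[
\{S^1_+\wedge S^1,S^0\}=\pi_1^s\oplus\pi_2^s=\Z/2\{\eta\}\oplus\Z/2\{\eta^2\}.
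\]
Its first component is the non-equivariant invariant of $X$. A change of trivialization adds to the second component a multiple of $\eta$ times the first.

\begin{definition}\label{def:theta}
If the non-equivariant invariant of $X$ vanishes, $\vartheta(X,g)\in\pi_2^s=\Z/2$ is the second component of this element.
\end{definition}

This does not depend on the trivialization. It does not depend on the spin lift of $g$ either. Indeed, the two lifts are joined by the constant gauge transformations $e^{\pi it}$, so they give isomorphic families of non-equivariant maps.

Suppose the family is represented by a loop of proper maps $\Phi_t:U\to U'$ with a common regular value $p$. By the Pontryagin--Thom construction, $\vartheta$ is the class of the framed surface $\{(t,u):\Phi_t(u)=p\}$, where the circle of parameters carries its \emph{bounding} framing.

\section{Involutions of Elliptic Surfaces and Stabilization}\label{sec:inv}

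\subsection{Two free involutions}
Fix $m\geq2$. Consider polynomials $\Delta(x,y)$ of bidegree $(4m,4)$ with $\Delta(-x,-y)=\Delta(x,y)$. They form a linear system on $\mathbb{CP}^1\times\mathbb{CP}^1$ without base points. By Bertini's theorem, there is a real member $\Delta$ with smooth zero locus which is as close as we like to $(1+x^{4m})(1+y^4)$. In particular we may take $\Delta$ positive on $\RP^1\times\RP^1$. Let $\pi:X\to\mathbb{CP}^1\times\mathbb{CP}^1$ be the double cover
\[
w^2=\Delta(x,y),
\]
where $w$ takes values in $\mathcal O(2m,2)$. Then $X$ is a simply connected minimal elliptic surface, diffeomorphic to $E(2m)$ \cite[Section 7.3]{GS}. It is irreducible by \cite{Kotschick}. It has $\sigma=-16m$ and $b^+=4m-1$, so $d=0$. Define commuting involutions
\[
\iota(x,y,w)=(-x,-y,-w),\qquad c(x,y,w)=(\bar x,\bar y,-\bar w).
\]
A fixed point of $\iota$ would lie over a point with $x,y\in\{0,\infty\}$. There the fiber coordinate is nonzero, and $\iota$ changes its sign because $2m$ and $2$ are even. A fixed point of $c$ would lie over a real point and have $w^2\leq 0$. So both involutions are free. By averaging, we fix a K\"ahler metric for which both are isometries.

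The canonical bundle is $K=\pi^*\mathcal O(2m-2,0)$, and the spin structure is given by $L=\pi^*\mathcal O(m-1,0)$. Since $\pi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-2m,-2)$, we have $H^1(L)=0$. We identify $V=H^0(L)$ with the polynomials in $x$ of degree at most $m-1$. We identify $W=H^0(K)$ with the polynomials $p$ of degree at most $2m-2$, through the forms $p(x)\,dx\wedge dy/w$.

Every imaginary self-dual harmonic form can be written as $ir\omega_X+\psi-\bar\psi$, where $\omega_X$ is the K\"ahler form, $r\in\R$ and $\psi\in W$. On the resulting space $U'=\R\oplus W$ the involutions act by
\begin{equation}\label{eq:target}
\iota^*(r,p)=(r,-p(-x)),\qquad c^*(r,p)=(-r,\bar p).
\end{equation}
Here $\bar p$ is the polynomial with conjugate coefficients. The $(-1)$-eigenspace has dimension $2m$ in both cases. So both involutions preserve the orientation of $H^+$.

\subsection{A finite dimensional model}
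The positive spinor bundle splits as $L\oplus jL$, according to the eigenvalues of Clifford multiplication by $\omega_X$. Write a spinor as $\alpha+j\gamma$. The kernel of $D$ is $U=V\oplus V$, its cokernel is $H^1(L)=0$, and
\[
z\cdot(\alpha,\gamma)=(z\alpha,\bar z\gamma)\quad(z\in S^1),\qquad j(\alpha,\gamma)=(-\gamma,\alpha).
\]
Up to nonzero constants, which we absorb into our identifications, the $\omega_X$-component of $q$ is $|\alpha|^2-|\gamma|^2$ and its $(2,0)$-component is $\alpha\gamma$ \cite[Chapter 7]{Morgan}. So the projection of $Q|_{\ker l}$ to the cokernel $U'$ of $l$ is
\[
\kappa:U\to U',\qquad \kappa(\alpha,\gamma)=(\|\alpha\|^2-\|\gamma\|^2,\;\alpha\gamma).
\]

\begin{lemma}\label{lem:model}
The monopole map of $X$ is stably homotopic to $\kappa$, equivariantly for $\Pin$ and for the spin lifts of $\iota$ and $c$.
\end{lemma}

\begin{proof}
By Witten's argument for K\"ahler surfaces \cite{Witten}, \cite[Chapter 7]{Morgan}, a zero of $\mu$ has $\alpha=0$ or $\gamma=0$. Integrating the $\omega_X$-component of the curvature equation gives $\|\alpha\|=\|\gamma\|$, since $db$ is exact. So the spinor vanishes, and then $b=0$. Thus $\mu^{-1}(0)=\{0\}$, and by (F2) we may work on an arbitrarily small ball.

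The map $\kappa$ is homogeneous of degree two and vanishes only at $0$. Hence $\|\kappa(u)\|\geq\varepsilon\|u\|^2$ for some $\varepsilon>0$. Let $\Pi$ be the projection to $U'$. For $u\in\ker l$ and $v\perp\ker l$, put
\[
\mu_t(u+v)=lv+t(1-\Pi)Q(u+v)+\Pi Q(u+tv),\qquad 0\leq t\leq1.
\]
At a small zero of $\mu_t$, the first two terms give $\|v\|\leq C\|u\|^2$. The last term then has norm at least $\varepsilon\|u\|^2-C'\|u\|^3$, which forces $u=v=0$. So $\mu_1=\mu$ is homotopic to $\mu_0$, which is the sum of $\kappa$ and a linear isomorphism. Every step is equivariant.
\end{proof}

\begin{lemma}\label{lem:lifts}
The spin lifts of $\iota$ and $c$ act on $U$ by $\pm T_\iota$ and $\pm T_c$, where
\[
T_\iota(\alpha,\gamma)=(i\alpha(-x),\,i\gamma(-x)),\qquad T_c(\alpha,\gamma)=(i\bar\gamma,\,-i\bar\alpha).
\]
In particular, each lift has square $-1$.
\end{lemma}

\begin{proof}
A lift commutes with $\Pin$ and moves the zero set of a spinor by the underlying involution. A lift of $\iota$ preserves $\omega_X$, hence both summands. So it has the form $(\epsilon\alpha(-x),\epsilon'\gamma(-x))$ for constants $\epsilon,\epsilon'$. Commuting with $j$ gives $\epsilon'=\epsilon$. The equivariance of $\kappa$ and \eqref{eq:target} give $\epsilon^2=-1$.

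A lift of $c$ reverses $\omega_X$, so it exchanges the summands. It commutes with $S^1$, so it has the form $(\epsilon\bar\gamma,\epsilon'\bar\alpha)$. Commuting with $j$ gives $\epsilon'=-\epsilon$, and the equivariance of $\kappa$ gives $\epsilon\epsilon'=1$.
\end{proof}

The Hermitian norm on $V$ in which the monomials are orthonormal is also preserved by these maps. Interpolating between it and the $L^2$ norm creates no zeros of $\kappa$. From now on we use this norm.

\subsection{The computation of $\vartheta$}
Put $N=\binom{2m-2}{m-1}$, which is even.

\begin{proposition}\label{prop:compute}
The non-equivariant invariant of $X$ vanishes, and
\[
\vartheta(X,\iota)=0,\qquad \vartheta(X,c)=N/2\bmod 2.
\]
\end{proposition}

\begin{proof}
Choose a real polynomial $p_0$ with $2m-2$ distinct real roots, and let $p=(0,p_0)\in U'$. The set $\kappa^{-1}(p)$ consists of $N$ orbits $C_A$ of $S^1$. They are indexed by the set $A$ of roots of $\alpha$, which is any $(m-1)$-element subset of the roots of $p_0$.

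The value $p$ is regular. Indeed, $\alpha$ and $\gamma$ are coprime of degree $m-1$. So the map $(\dot\alpha,\dot\gamma)\mapsto\dot\alpha\gamma+\alpha\dot\gamma$ has kernel spanned by $(\alpha,-\gamma)$ and is onto $W$. The derivative of $\|\alpha\|^2-\|\gamma\|^2$ along $(\alpha,-\gamma)$ is nonzero.

The stable framing of $C_A$ differs from its Lie framing by the loop in $SO(U)$ given by the $S^1$-action. That loop turns $2m$ planes, so it is null-homotopic. Hence $[C_A]=\eta$, and the non-equivariant invariant of $X$ is $N\eta=0$.

By Lemma~\ref{lem:model}, the family map of an involution is the mapping torus of $\kappa$. Choose paths $T_t$ and $T'_t$ of isometries from the identity to its actions on $U$ and $U'$. In the resulting trivializations, the family is $\Phi_t=(T'_t)^{-1}\kappa\,T_t$.

For $\iota$, take
\begin{align*}
T_t(\alpha,\gamma)&=\big(e^{\pi it/2}\alpha(e^{\pi it}x),\;e^{\pi it/2}\gamma(e^{\pi it}x)\big),\\
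T'_t(r,p)&=\big(r,\;e^{\pi it}p(e^{\pi it}x)\big).
\end{align*}
Then $\Phi_t=\kappa$ for all $t$, so $\vartheta(X,\iota)=0$.

For $c$, write $T=T_c$. It is an orthogonal complex structure on $U$. Choose an orthogonal complex structure $J$ on the $2m$-dimensional $(-1)$-eigenspace of $c^*$, and extend it by zero to $U'$. For $t\in\R$ put
\[
T_t=\exp(\pi tT/2),\qquad T'_t=\exp(\pi tJ).
\]
Then $\Phi_{t+1}=\Phi_t$, and every $T'_t$ fixes $p$. The roots of $p_0$ are real, so $T$ maps $C_A$ to $C_{A'}$, where $A'$ is the complement of $A$. It follows that $\Phi^{-1}(p)$ consists of $N/2$ tori, one for each pair $\{A,A'\}$.

Such a torus lifts diffeomorphically to the family pulled back over $\R/2\Z$. Its lift is
\[
M_A=\{(t,T_t^{-1}u):t\in\R/2\Z,\ u\in C_A\}.
\]
The circle $\R/2\Z$ must be given the framing pulled back from $\R/\Z$. The two framings of a circle differ by a class in $H^1(S^1;\Z/2)$, which dies on the connected double cover. So the pulled back framing is the Lie framing.

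Let $\mathbf i$ denote the action of $i\in S^1$ on $U$. It commutes with $T$, and $\kappa$ is $S^1$-invariant. Therefore
\[
\Phi_t=(T'_t)^{-1}\kappa\,\Lambda_t,\qquad \Lambda_t=\exp\big(\pi t(T-\mathbf i)/2\big).
\]
For $0\leq t\leq2$, both $\Lambda_t$ and $T'_t$ are loops. The subspaces of $U$ on which $T=\mathbf i$ and $T=-\mathbf i$ are exchanged by $j$, so each has real dimension $2m$. The loop $\Lambda_t$ is constant on the first and makes one full turn in each of $m$ planes of the second. The loop $T'_t$ also makes one full turn in each of $m$ planes.

So $M_A$ is the product $(\R/2\Z)\times C_A$, with the product framing changed by $m+m=0\in\pi_1(SO)$. Both factors have the Lie framing, and so $[M_A]=\eta^2$. Summing over the $N/2$ tori gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The quotients $X/\iota$ and $X/c$ are smooth and oriented. They have fundamental group $\Z/2$, Euler characteristic $12m$, signature $-8m$ and spin universal cover. Neither is spin, since a spin structure on the quotient would give a lift of order two, contrary to Lemma~\ref{lem:lifts}. So in each case $w_2$ is pulled back from $B\Z/2$. It is then the reduction of a torsion class, and the intersection form is even. The two forms are indefinite with the same rank and signature, so they are isomorphic.

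Closed oriented 4-manifolds with finite cyclic fundamental group are classified up to homeomorphism by that group, the intersection form, the $w_2$-type and the Kirby--Siebenmann invariant \cite[Theorem C]{HK}. Hence the quotients are homeomorphic. A lift $h$ of the homeomorphism conjugates $\iota$ to $c$.

(2) The exponent of $2$ in $\binom{2r}{r}$ is the number of ones in the binary expansion of $r$. For $r=m-1=2^k$, the number $N/2$ is therefore odd. By Proposition~\ref{prop:compute}, $\vartheta(X,\iota)\neq\vartheta(X,c)$. Every diffeomorphism of $X\#(S^2\times S^2)$ preserves the orientation, since the signature is nonzero. Now apply Theorem~\ref{thm:stable}.

(3) By \cite{Wall1}, some diffeomorphism $H$ of $X\#(S^2\times S^2)$ induces $h_*\oplus\id$. Then $H(\iota\#\id)H^{-1}$ and $c\#\id$ agree on homology. Diffeomorphisms of a closed simply connected 4-manifold which agree on homology are smoothly isotopic after finitely many stabilizations \cite{Kreck,Quinn,GGHKP}.
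\end{proof}

\section{Equivariant Stable Homotopy Theory}\label{sec:htpy}

\subsection{The kernel of the Euler class}

\begin{lemma}[cf.~\cite{Lin}]\label{lem:transfer}
Let $n=4m-1$ and $x\in\{S^1_+\wedge S^{m\HH},S^{n\tR}\}^{\Pin}$. If $a\cdot x=0$, then the underlying non-equivariant class of $x$ is zero.
\end{lemma}

\begin{proof}
Write $A$ and $B$ for the source and the target. By the cofiber sequence $S(\tR)_+\to S^0\to S^{\tR}$, the class $x$ lifts to an equivariant map $A\to S(\tR)_+\wedge B$. Non-equivariantly this is a pair of maps $y_1,y_2:A\to B$, and $x=y_1+y_2$. The element $j$ exchanges the two points of $S(\tR)$, and acts on $A$ and on $B$ by a sign in the stable category. So $y_2=\pm y_1$. The group $\{A,B\}=\pi_1^s\oplus\pi_2^s$ has exponent two.
\end{proof}

\subsection{Classes of BF-type}
Let $K_t(m,n)$ be the group of classes of BF-type in $\{S^{t\R+m\HH},S^{n\tR}\}^{\Pin}$. We use the cofiber sequence $E\Pin_+\to S^0\to S^{\infty\HH}$. Smashing with $S^{\infty\HH}$ amounts to passing to $S^1$-fixed points. So we get an exact sequence
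\begin{equation}\label{eq:exact}
\{S^{(t+1)\R+m\HH},S^{n\tR}\}^{\Pin}\to\pi^{\Z/2}_{t+1}(S^{n\tR})\to F_t(m,n)\to K_t(m,n)\to0,
\end{equation}
where $F_t(m,n)=\{S^{t\R+m\HH},E\Pin_+\wedge S^{n\tR}\}^{\Pin}$.

The adjoint representation of $\Pin$ is $\tR$. By the Adams isomorphism \cite{LMS}, $F_t(m,n)$ is the $t$-th homotopy group of the Thom spectrum of $(n+1)\lambda-m\xi$ over $B\Pin$. Here $\lambda$ and $\xi$ are the bundles associated to $\tR$ and $\HH$. Multiplication by $a$ is induced by the zero section of $\lambda$.

The fiber $\RP^2$ of $B\Pin\to BSU(2)$ is a 3-skeleton of $B\Pin$. On it, $\xi$ and $4\lambda$ are stably trivial. Put $d=4m-n-1$, and let $P_d$ be the Thom spectrum of $-d\lambda$ over $\RP^2$. It has one cell in each of the dimensions $-d$, $1-d$ and $2-d$. The map
\[
\pi_t(P_d)\to F_t(m,n)
\]
is bijective if $d+t\leq2$ and surjective if $d+t=3$. It is compatible with the maps $a:P_d\to P_{d-1}$.

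\begin{proposition}\label{prop:groups}
\begin{enumerate}
\item $\pi_0(P_1)=0$.
\item The map $a^2:\pi_1(P_d)\to\pi_1(P_{d-2})$ is zero for $d\leq2$.
\item $\pi_0(P_2)\cong\Z/2$, and $a:\pi_0(P_3)\to\pi_0(P_2)$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_d$ be the Thom class of $P_d$ and let $s$ generate $H^1(\RP^2;\Z/2)$. Then $Sq^ku_d=\binom{-d}{k}s^ku_d$ and $a^*u_{d-1}=su_d$. A cell of even dimension is attached to the cell below it with degree $\pm2$, and a cell of odd dimension with degree $0$.

(1) The group $\pi_0(S^{-1}\cup_2e^0)=\Z/2$ is generated by $\eta$ on the bottom cell. Since $Sq^2u_1\neq0$, the top cell of $P_1$ is attached by this generator.

(2) For $d\leq0$ the target is zero. In general $a^2$ factors through the top cell of $P_d$, for dimension reasons. For $d=1$, the proof of (1) shows that $\pi_1(P_1)\to\pi_1(S^1)$ has image $2\Z$, while $\pi_1(P_{-1})=\Z/2$. For $d=2$ we have $Sq^2u_2\neq0$, so
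\[
P_2=(S^{-2}\vee S^{-1})\cup_{(\eta,2)}e^0 .
\]
The composite of $\eta$ with the attaching map is $(\eta^2,0)\neq0$. Hence $\pi_1(P_2)\to\pi_1(S^0)$ is zero.

(3) The attaching map $(\eta,2)$ has infinite order. So $\pi_0(P_2)$ is the quotient of $\pi_0(S^{-2}\vee S^{-1})$ by $(\eta^2,0)$. This is $\Z/2$, generated by $\eta$ on the cell of dimension $-1$.

Next, $P_3\simeq\Sigma^{-4}\RP^3$, and the top cell splits off because $\RP^3$ is parallelizable. Let $y\in\pi_{-1}(P_3)$ be a splitting. Since $a^*(su_2)=s^2u_3$, the class $ay$ has odd degree on the $(-1)$-cell of $P_2$. So $a\,\eta y$ generates $\pi_0(P_2)$.
\end{proof}

\section{Properties of the Family Bauer--Furuta Invariant}\label{sec:prop}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The two stabilized mapping tori are isomorphic bundles. Choose spin structures on them which correspond under the isomorphism. By Section~\ref{sec:def}, these arise as in (F3) from spin structures on the mapping tori $E$ of $g$ and $E'$ of $g'$.

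Choose trivializations $\tau,\tau'$ of $\mathcal H^+$ for $E,E'$. The isomorphism carries $\tau\oplus1$ to a trivialization which differs from $\tau'\oplus1$ by a loop in $O(n+1)$. Since $n=4m-1\geq3$, this loop is homotopic to a loop in $O(n)$. After changing $\tau'$, we may assume that the two trivializations agree. Then (F3) gives
\[
a\cdot\big(\BF(E,\tau)-\BF(E',\tau')\big)=0.
\]
By Lemma~\ref{lem:transfer}, the two classes have the same underlying non-equivariant class. Their components in $\pi_2^s$ are $\vartheta(X,g)$ and $\vartheta(X',g')$, because $\vartheta$ depends neither on the trivialization nor on the spin lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
The hypothesis says that $d\leq2$. By (F1), the difference $\BF(X)-\BF(X')$ lies in $K_0(m,n)$. By \eqref{eq:exact}, it comes from $\pi_0(P_d)$. The map $a:\pi_0(P_d)\to\pi_0(P_{d-1})$ is zero. Indeed, for $d\leq0$ the target vanishes for dimension reasons, and for $d=1$ or $2$ the source or the target vanishes by Proposition~\ref{prop:groups}(1). This proves (1).

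In (2), the difference lies in $K_0(m,n)\oplus K_1(m,n)$, again by (F1). The first summand is killed by $a$, as we have just seen. The second is a quotient of $\pi_1(P_d)$, so it is killed by $a^2$ by Proposition~\ref{prop:groups}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:element}]
Consider \eqref{eq:exact} with $(t,m,n)=(0,4,13)$, so that $d=2$. By the tom Dieck splitting, $\pi_1^{\Z/2}(S^{13\tR})$ is generated by $\eta\,a^{13}$. By (F1), this is the restriction to fixed points of $\eta\cdot\BF(\#^4K3\#(S^2\times S^2))$. So the first map of \eqref{eq:exact} is onto, and
\[
K_0(4,13)\cong F_0(4,13)\cong\pi_0(P_2)\cong\Z/2 .
\]
By Proposition~\ref{prop:groups}(3), the generator is $a\cdot\omega$, where $\omega\in K_0(4,12)$ is the image of the class $\eta y\in\pi_0(P_3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} D.~Baraglia and H.~Konno, \emph{Irreducible 4-manifolds can admit exotic diffeomorphisms}, arXiv:2412.14398.

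\bibitem{Bauer2} S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004), 21--40.

\bibitem{Refined} S.~Bauer, \emph{Refined Seiberg--Witten invariants}, in: Different faces of geometry, Kluwer/Plenum, 2004, 1--46.

\bibitem{BF} S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. 155 (2004), 1--19.

\bibitem{BS} R.~\.I.~Baykur and N.~Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. 6 (2013), 49--63.

\bibitem{GGHKP} D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem{Gompf} R.~Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. 34 (1991), 93--114.

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

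\bibitem{HK} I.~Hambleton and M.~Kreck, \emph{Cancellation, elliptic surfaces and algebraic structures on certain four-manifolds}, J. Reine Angew. Math. 444 (1993), 79--100.

\bibitem{HKM} K.~Hayden, S.~Kang and A.~Mukherjee, \emph{One stabilization is not enough for closed knotted surfaces}, arXiv:2304.01504.

\bibitem{Kang} S.~Kang, \emph{One stabilization is not enough for contractible 4-manifolds}, arXiv:2210.07510.

\bibitem{KPT} S.~Kang, J.~Park and M.~Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem{Kotschick} D.~Kotschick, \emph{The Seiberg--Witten invariants of symplectic four-manifolds (after C.~H.~Taubes)}, Ast\'erisque 241 (1997), 195--220.

\bibitem{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{The Dehn twist on a sum of two $K3$ surfaces}, Math. Res. Lett. 27 (2020), 1767--1783.

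\bibitem{LMS} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Lin} J.~Lin, \emph{Isotopy of the Dehn twist on $K3\#K3$ after a single stabilization}, Geom. Topol. 27 (2023), 1987--2012.

\bibitem{LM} J.~Lin and A.~Mukherjee, \emph{Family Bauer--Furuta invariant, exotic surfaces and Smale conjecture}, arXiv:2110.09686.

\bibitem{Morgan} J.~Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton Univ. Press, 1996.

\bibitem{Qiu} H.~Qiu, \emph{Vanishing theorem of $\Pin$-equivariant Bauer--Furuta invariants as stable sections}, arXiv:2611.13193.

\bibitem{Quinn} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986), 343--372.

\bibitem{Schmidt} B.~Schmidt, \emph{Spin 4-manifolds and $\Pin$-equivariant homotopy theory}, Ph.D. thesis, Universit\"at Bielefeld, 2003.

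\bibitem{Szymik} M.~Szymik, \emph{Characteristic cohomotopy classes for families of 4-manifolds}, Forum Math. 22 (2010), 509--523.

\bibitem{Wall1} C.~T.~C.~Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964), 131--140.

\bibitem{Wall2} C.~T.~C.~Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. 39 (1964), 141--149.

\bibitem{Wang} S.~Wang, \emph{A vanishing theorem for Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 305--310.

\bibitem{Witten} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.

\end{thebibliography}

\end{document}
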